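\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{result}{Result}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Optimal Balanced Homodyne Detection of Squeezed Light Down to Zero Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Squeezing spectra measured by balanced homodyne detection roll up at low Fourier
frequencies because of flicker noise, dust, beam pointing and parasitic interference.
We show theoretically that periodically reversing the sign of the laser field, and
demodulating the photocurrent, moves all four out of the measurement band. This holds
for every delay and order of scattering, and an ideal reversal adds no quantum noise.
A real modulator needs time to switch. For a class of technical noise that includes
$1/f$ and $1/f^2$ spectra, and for a squeezer of any bandwidth, we find the exact
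zero-frequency noise floor that this dead time imposes. Periodic reversal reaches the
floor. No other sequence of local oscillator amplitudes and phases goes below it, even
with feedback and nonlinear processing. We also find the sharp asymptotic floor for
continuous phase modulation of limited speed. In a worked example with 11.6\,dB of
squeezing and technical noise 40\,dB above shot noise at 10\,Hz, two imperfect
modulators are predicted to preserve 10\,dB of squeezing down to 26\,mHz.
\end{abstract}

\section{Introduction}

Squeezed light lowers the quantum noise of gravitational wave detectors \cite{Caves},
and it has to be characterised at the Fourier frequencies where those detectors operate.
After the first audio-band and hertz-band measurements \cite{McKenzie,Vahlbruch},
Stefszky {\it et al.} \cite{Stefszky} traced the low frequency excess noise of the
balanced homodyne detector to electronics, dust, beam pointing and parasitic
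interference. By treating each in turn they obtained flat shot noise down to 0.5\,Hz and
11.6\,dB of squeezing. Below 200\,Hz residual parasitic interference degraded the
squeezing, with 10\,dB remaining at 10\,Hz. Later experiments have reached up to
11.5\,dB in a band extending below 1\,Hz \cite{Meylahn}, and up to 8\,dB in a band
extending to 4\,mHz \cite{Gao}.

Reducing each disturbance at its source pushes the roll-up to lower frequencies.
Modulation can instead shift it out of the band. Cyclic averaging \cite{Luck,Stefszky}
does so for light that passes a suitably dithered mirror. Pseudo-random phase flips have
suppressed stray light by about 40\,dB on paths delayed by more than one code chip
\cite{Voigt}. A bichromatic local oscillator (LO) moves the measurement to radio
frequencies, but also admits quantum noise from twice the modulation frequency
\cite{Li}. In an interferometer this penalty can be evaded with a second carrier
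\cite{Zhang}.

The modulation studied here, phase reversal, is old. It is the phase switch of radio
astronomy \cite{Ryle} and the chopper of precision electronics \cite{Enz}. It is also
known that square-wave modulation avoids the excess shot noise of heterodyne readout
\cite{Niebauer,Meers,Buonanno}. Earlier work has optimised the period of a prescribed
switching cycle with dead time \cite{Schieder,Ossenkopf}, and has compared particular
patterns and estimators in drifting or correlated noise \cite{Swanson,Sinclair}. These
studies leave open how low the noise of a squeezing measurement can be made when the
modulation and the processing are both free.

This paper answers that question. After describing the noise couplings, we show that one
symmetry removes all four disturbances of \cite{Stefszky}, and that the errors of
cascaded modulators multiply. We then derive our main results, a lower bound on the noise
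for every switched LO and another for every phase modulation of limited speed. Periodic
reversal attains the first exactly and the second asymptotically. To our knowledge these
bounds are new. We finish with a numerical example. The work is theoretical throughout,
and its figures are predictions of a stated model, not measured records.

\section{Noise couplings}\label{Couplings}

A modulator is placed just after the laser, following the pick-off that supplies the pump
of the optical parametric oscillator (OPO). It multiplies the field by a complex function
$L(t)$ with $|L|\le1$. We assume that all coherent light at the carrier frequency which
reaches the photodiodes has passed through it. Nothing is added to the path of the
squeezed beam.

Below threshold the optics are linear in the field and its conjugate. The coherent field
at position ${\bf r}$ on the photodiodes is therefore
\begin{equation}\label{field}
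{\cal A}({\bf r},t)=\sum_p\left[g_p({\bf r},t)L(t-t_p)+h_p({\bf r},t)L^*(t-t_p)\right],
\end{equation}
where $p$ runs over all optical paths, with any number of scattering events, and $t_p$ is
the delay. The $h_p$ describe stray light that has entered the OPO and been phase
conjugated. Laser noise, dust, pointing and the motion of scatterers appear as the time
dependence of $g_p$ and $h_p$, and need not be small. We keep the effect of motion on the
optical phase but neglect its effect on $t_p$, which is a few femtoseconds per
micrometre.

Let $\eta({\bf r})$ be the local quantum efficiency, counted as negative on the second
photodiode. For a strong LO the subtracted photocurrent is
\begin{eqnarray}
i(t)=X(t)\,\re L(t)+Y(t)\,\im L(t)+d(t),\label{current}\\
d(t)=n_0(t)+\int\eta({\bf r})\,|{\cal A}({\bf r},t)|^2\,\rmd^2r .\label{dist}
\end{eqnarray}
Here $X$ and $Y$ are the squeezed and anti-squeezed quadratures after all losses, and
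$n_0$ is the electronic noise. As usual we have dropped the intensity of the squeezed
field and its beat with the weak stray light. Spectra are two-sided and normalised to the
shot noise at $L=1$. The spectrum of $X$ is $V(f)$, and $V_0=V(0)$. Angle brackets denote
time averages.

Inserting (\ref{field}) into (\ref{dist}) gives
\begin{equation}\label{even}
d(t)=\sum_jR_j(t)\Lambda_j(t).
\end{equation}
The real processes $R_j$ do not depend on $L$. For the electronic noise $\Lambda_j=1$.
Every other $\Lambda_j$ is a product of two delayed factors, each either $\re L$ or
$\im L$. The technical noise is thus even in $L$, whereas the quantum signal is odd.

\section{Phase Reversal}\label{Reversal}

The output of the detector is $y(t)=w(t)i(t)$, where $w$ is a real demodulation waveform.
By phase reversal we mean
\begin{equation}\label{anti}
L(t+\ell)=-L(t),\qquad w(t+\ell)=-w(t),
\end{equation}
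and we call $f_c=1/(2\ell)$ the reversal frequency.

\subsection{Electronics, Dust, Beam Pointing and Parasitic Interference}

\begin{result}\label{R1}
Suppose that (\ref{anti}) holds. If the $R_j$ have no Fourier components above $F<f_c$,
then $wd$ has none in $|f|<f_c-F$. More generally, if the $R_j$ are jointly stationary
with spectra $S_j$, the time-averaged spectrum $S_d$ of $wd$ obeys
\begin{equation}\label{alias}
\sqrt{S_d(f)}\le\sqrt{\langle w^2\rangle}\,\sum_j\,\sup_{|f'|\ge f_c-|f|}\sqrt{S_j(f')},
\qquad |f|<f_c .
\end{equation}
\end{result}

To see this, note that each $\Lambda_j$ has period $\ell$, whatever its delays. The
product $w\Lambda_j$ changes sign after a time $\ell$, so
$w\Lambda_j=\sum_{k\ {\rm odd}}C_{jk}\rme^{2\pi\rmi kf_ct}$. Since $|\Lambda_j|\le1$, we
have $\sum_k|C_{jk}|^2\le\langle w^2\rangle$. Each $R_j$ is therefore shifted by odd
multiples of $f_c$ only, which proves the first statement. The spectrum of
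$R_jw\Lambda_j$ is $\sum_k|C_{jk}|^2S_j(f-kf_c)$. Amplitude spectra obey the triangle
inequality whatever the correlations, and this gives (\ref{alias}).

The strength of the disturbances at low frequencies does not enter (\ref{alias}). No
scatterer has to be located, and no minimum path difference is needed. Scattering within
one arm of the detector and scattering into the signal port, the two harmful cases
identified in \cite{Stefszky}, are both covered.

\subsection{Quantum Noise}

Let $L$ be real wherever $w\ne0$. The quantum part of the output is then $uX$, where
$u=wL$ has period $\ell$ and Fourier coefficients $u_n$. We set $u_0=1$, so that slow
variations of $X$ are read with unit gain. The spectrum of $uX$ is
\begin{equation}\label{Sq}
S_q(f)=V(f)+\sum_{n\ne0}|u_n|^2\,V(f-2nf_c).
\end{equation}
A sinusoidal LO with sinusoidal demodulation has $u_{\pm1}=1/2$, and so adds $V(2f_c)/2$
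at low frequencies. For $w=L=\pm1$ we have $u=1$, and the detector measures the operator
$X(t)$ itself.

In practice the data are discarded for a dead time $\tau$ at each reversal. Put
$\epsilon=\tau/\ell$, and let $u=1/(1-\epsilon)$ during the remaining, live, time. We
call this flat weighting. It has $\langle u^2\rangle=1/(1-\epsilon)$ and
$|u_n|\le1/[(1-\epsilon)\pi|n|]$. An OPO of squeezing bandwidth $f_s$ has
$V=V_0+(1-V_0)G$ with $G(f)=f^2/(f_s^2+f^2)$. Because $G''\le2/f_s^2$, the mean of
$G(n/\ell+f)$ and $G(n/\ell-f)$ is at most $G(n/\ell)+f^2/f_s^2$. Using
$\sum_{n\ne0}(n^2+f_s^2\ell^2)^{-1}\le\pi/(f_s\ell)$ we obtain
\begin{equation}\label{gate}
S_q(f)\le\frac{V_0+f^2/f_s^2}{1-\epsilon}+\frac{1}{(1-\epsilon)^2\pi f_s\ell}.
\end{equation}

\subsection{Modulator Errors}\label{Errors}

From here on we take the dead time to be long enough to contain the optical delays and
the transients of the modulator and the electronics. The route that $L$ takes between
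settings is then irrelevant, and during the live time (\ref{even}) reduces to
\begin{equation}\label{settled}
d=n_0+|L|^2n_1+\re(L^2n_2),
\end{equation}
with $n_1$ real and $n_2$ complex. The last term arises from the conjugated paths.

If the two settings are not exactly opposite, part of $d$ leaks into the band. Up to a
common factor they can be written $\sigma+\delta$ with $\sigma=\pm1$, where $\re\delta$
is an amplitude error and $\im\delta$ a phase error. We reduce the leak with the idea
behind the nested chopper amplifier \cite{Bakker}. Place $M$ modulators in series, so
that $L=\prod_j(\sigma_j+\delta_j)$. Step through their $2^M$ states in a cyclic Gray
code, which changes one $\sigma_j$ after each interval $\ell$, and demodulate with
$w=u\prod_j\sigma_j$. The LO still reverses once per interval, so no dead time is added.

\begin{result}\label{R2}
The cascade reads $X$ with unit gain. The only part of $wd$ that is not shifted by a
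non-zero multiple of $1/(2^M\ell)$ is
\begin{equation}\label{leak}
n_1\prod_{j=1}^M2\,\re\delta_j+\re\Big(n_2\prod_{j=1}^M2\delta_j\Big).
\end{equation}
\end{result}

Each state is visited once per cycle, so averages over the cycle factorise into averages
over the separate signs. The averages of $\sigma(\sigma+\delta)$, $\sigma$,
$\sigma|\sigma+\delta|^2$ and $\sigma(\sigma+\delta)^2$ are $1$, $0$, $2\,\re\delta$ and
$2\delta$. Their products over $j$ are $\langle wL\rangle$, $\langle w\rangle$,
$\langle w|L|^2\rangle$ and $\langle wL^2\rangle$, which proves the result. The errors do
not have to be known. For $M\ge2$ the same average cancels electrical pick-up from any
single drive.

\section{The Low Frequency Noise Floor}\label{Floor}

Faster reversal rejects more technical noise but loses more data. One might hope to
improve this compromise with irregular or pseudo-random patterns, with dark intervals
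that measure the offset, with other LO phases, or with feedback. We now show that none of
these helps.

\subsection{Noise Model}

We call a spectrum a {\it Lorentzian mixture} if it has the form
\begin{equation}\label{mix}
D(f)=D_\infty+\int_{[0,\infty)}\frac{\rmd\rho(\nu)}{\nu^2+f^2},
\qquad D_\infty\ge0,\quad\rho\ge0 ,
\end{equation}
and is finite for $f\ne0$. This class contains white noise, all sums of relaxation
processes, and the random walk $1/f^2$. It also contains $1/|f|^\gamma$ for $0<\gamma<2$,
with $\rmd\rho\propto\nu^{1-\gamma}\rmd\nu$.

The squeezed state is Gaussian and only one quadrature is measured at each time, so $X$
and $Y$ can be treated as classical Gaussian processes. We assume the following.
\begin{enumerate}
\item $X$, $Y$, $n_0$, $n_1$, $\re n_2$ and $\im n_2$ are independent, stationary and
Gaussian.
\item The spectra $D_0$ of $n_0$ and $D_1$ of $n_1$, and the common spectrum $D_2$ of
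$\re n_2$ and $\im n_2$, are Lorentzian mixtures.
\item $1-V$ is a Lorentzian mixture, $V_0>0$, and the spectrum of $Y$ is at least 1.
\end{enumerate}
The last condition holds for a resonant OPO below threshold, with any loss and bandwidth.

A noise level is meaningful only at a fixed gain. We therefore displace $X$ by an unknown
constant $x$ and ask how well $x$ can be estimated in a time $T$. A unit-gain output with
spectrum $S(f)$ gives a variance $S(0)/T$ for large $T$. A lower bound on the variance is
thus also a lower bound on the zero-frequency noise of every linear readout.

\subsection{Switched Local Oscillators}

A {\it switching program} divides $[0,T]$ into cells of lengths $\ell_j>\tau$. Data
within $\tau/2$ of either end of a cell are discarded. In the rest of cell $j$ the LO is
held at $L=a_j\rme^{\rmi\theta_j}$. The phase is arbitrary, and $a_j$ is either zero or
belongs to a given set ${\cal P}\subset(0,1]$ of permitted amplitudes. The length and
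setting of a cell may depend on all earlier data.

For a function $u$ on a cell $[0,\ell]$, define its cosine and sine coefficients by
\begin{equation}
u=c_0+\sqrt2\sum_{n\ge1}c_n\cos\frac{n\pi t}{\ell}
=\sqrt2\sum_{n\ge1}s_n\sin\frac{n\pi t}{\ell}.
\end{equation}
Let $D^{(a)}=D_0/a^2+a^2(D_1+D_2)$ be the technical noise referred to the input, and put
\begin{eqnarray}
N_{\ell,a}[u]=\sum_{n\ge0}c_n^2\,V\Big(\frac{n}{2\ell}\Big)
+\sum_{n\ge1}s_n^2\,D^{(a)}\Big(\frac{n}{2\ell}\Big),\label{N}\\
S_*=\inf_{\ell>\tau,\ a\in{\cal P}}\ \inf_u\,N_{\ell,a}[u].\label{Sstar}
\end{eqnarray}
The inner infimum is over real square-integrable $u$ that vanish in the dead time and
have $c_0=1$.

\begin{result}\label{R3}
For every switching program, every unbiased estimator of $x$ has variance at least
$S_*/T$. Periodic reversal between two settings $L=\pm a$ gives a zero-frequency noise
arbitrarily close to $S_*$, and equal to it when the infimum is attained.
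\end{result}

The derivation has four steps. The first is Dirichlet--Neumann bracketing \cite{Reed}.
Related arguments establish the periodicity of one-dimensional ground states
\cite{Muller,Giuliani}.

{\it Separating the cells.} Let $v$ be real, square-integrable and supported in $[0,T]$,
with Fourier transform $\tilde v$ and with coefficients $c_{jn}$, $s_{jn}$ in cell $j$.
For any Lorentzian mixture $D$,
\begin{equation}\label{bracket}
\fl\sum_j\ell_j\sum_{n\ge1}s_{jn}^2D\Big(\frac{n}{2\ell_j}\Big)
\le\int|\tilde v|^2D\,\rmd f
\le\sum_j\ell_j\sum_{n\ge0}c_{jn}^2D\Big(\frac{n}{2\ell_j}\Big),
\end{equation}
where the upper bound is needed only for $D(0)<\infty$. For constant $D$ this is
Parseval's identity. For a single Lorentzian, completing the square in Fourier space
gives
\begin{equation}\label{var}
\int\frac{|\tilde v|^2\,\rmd f}{\nu^2+f^2}
=\sup_\phi\int\Big(2v\phi-\frac{\dot\phi^2}{4\pi^2}-\nu^2\phi^2\Big)\rmd t ,
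\end{equation}
where $\phi$ and $\dot\phi$ are square-integrable. If $\phi$ is required to vanish at the
cell boundaries and outside the cells, the supremum cannot increase. The problem then
separates into cells and is diagonal in the sine basis, which gives the left side of
(\ref{bracket}). If instead we drop the non-positive contribution from outside $[0,T]$
and allow $\phi$ to jump at the boundaries, the supremum cannot decrease. That problem is
diagonal in the cosine basis and gives the right side. Integration over $\rho$ completes
the proof of (\ref{bracket}).

{\it Fixed programs and linear estimators.} Consider the estimator $\int wi\,\rmd t$,
with $w=0$ in the dead time. Its variance is a sum of six terms of the form
$\int|\tilde v|^2S\,\rmd f$, one for each process in assumption (i). The corresponding
functions $v$ are $w\,\re L$, $w\,\im L$, $w$, $w|L|^2$, $w\,\re L^2$ and $-w\,\im L^2$.
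Within a cell each is a constant multiple of $w$. Let $u^{(j)}=a_jw$ on cell $j$.

For $X$, write $V=1-(1-V)$ and apply the upper bound in (\ref{bracket}) to $1-V$. This
shows that cell $j$ contributes at least $\ell_j\cos^2\theta_j$ times the first sum in
(\ref{N}), evaluated for $u^{(j)}$. The spectrum of $Y$ is at least $1$, and $V\le1$, so
$Y$ contributes at least $\ell_j\sin^2\theta_j$ times the same sum. The lower bound in
(\ref{bracket}), applied to the four technical terms, gives $\ell_j$ times the second sum
in (\ref{N}). Cells with $a_j=0$ contribute a non-negative amount and no signal, and we
omit them. Since $N$ is a non-negative quadratic form,
\begin{equation}
{\rm Var}\ge\sum_j\ell_jN_{\ell_j,a_j}[u^{(j)}]\ge S_*\sum_j\ell_j\bar u_j^2 ,
\end{equation}
where $\bar u_j$ is the mean of $u^{(j)}$ over its cell. An unbiased estimator has
$\sum_j\ell_j\bar u_j\cos\theta_j=1$. The Cauchy--Schwarz inequality then gives
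$\sum_j\ell_j\bar u_j^2\ge1/T$, so ${\rm Var}\ge S_*/T$.

{\it Nonlinear estimators and feedback.} For a fixed program the record is Gaussian, with
a mean linear in $x$ and a covariance independent of $x$. Its Fisher information is the
reciprocal of the least variance of a linear unbiased estimator, and so is at most
$T/S_*$. By the chain rule, this information is the sum over cells of the information in
each cell conditional on the earlier ones. For a Gaussian record each such term depends
on the settings used so far, but not on the measured values.

With feedback, the conditional distribution of a cell is the same as in the fixed program
that has the same settings up to that cell. The terms therefore sum to at most $T/S_*$
along every realised sequence of settings. The total information is the average of that
sum, and the Cram\'er--Rao inequality gives the stated bound.

If a spectrum $D$ is not integrable at zero, we interpret it as the limit $f_1\to0$ of
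the bounded mixture $D(\sqrt{f^2+f_1^2})$. This cut-off lowers each $D(n/2\ell)$ with
$n\ge1$ and $\ell\le T$ by a factor of at most $1+4T^2f_1^2$, so the bound survives the
limit.

{\it Reaching the bound.} The form $N$ is convex and is unchanged by $t\to\ell-t$.
Symmetrising $u$ about the centre of the cell therefore cannot increase it. For symmetric
$u$, only even $n$ occur in the cosine series and only odd $n$ in the sine series. Repeat
the cell with $L=\pm a$ alternately, and demodulate with $w=u/L$. The cosine series is
then the Fourier series of $wL$, and the sine series is that of $aw$. With $w_k$ the
Fourier coefficients of $w$, the output spectrum is
\begin{equation}\label{S}
\fl S(f)=\sum_n|u_n|^2\,V(f-2nf_c)+\sum_{k\ {\rm odd}}a^2|w_k|^2\,D^{(a)}(f-kf_c).
\end{equation}
Hence $S(0)=N_{\ell,a}[u]$, which completes the derivation.

The argument shows why reversal is special. Technical noise is positively correlated in
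time, so its weight should be reflected oddly at each switch. Squeezed noise is
negatively correlated, so its weight should be reflected evenly. Reversing $L$ and $w$
together does both.

The optimum extends to a band. For a Lorentzian mixture, $D$ decreases with $|f|$ and
$f^2D$ increases. Similarly $V$ increases and $V/f^2$ decreases. Applying these facts to
each term of (\ref{S}) gives
\begin{equation}
S(f)-V(f)\le\frac{S(0)-V_0}{(1-|f|/f_c)^2},\qquad|f|<f_c .
\end{equation}
The added noise thus stays close to or below its optimal zero-frequency value for all
$|f|\ll f_c$.

\subsection{Random Walk Noise}

The floor has a closed form for broadband squeezing, $V=V_0$, at a fixed LO power for
which $D^{(a)}=V_{\rm e}+(f_0/f)^2$. Here $V_{\rm e}$ is the white dark noise and $f_0$
is the frequency at which the drift equals shot noise. Put $W=V_0+V_{\rm e}$. Then
$N=\langle u(Wu+\phi)\rangle$, where $-\ddot\phi=(2\pi f_0)^2u$ and
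$\phi(0)=\phi(\ell)=0$.

At the minimum $Wu+\phi$ is constant during the live time, and the constant equals $N$.
It follows that $u\propto\cosh q(t-\ell/2)$ there, with $q=2\pi f_0/\sqrt W$. Let
$z=q(\ell-\tau)/2$. At the edge of the live time, the condition $\langle u\rangle=1$
gives $u=(q\ell/2)\coth z$. In the dead time $\phi$ is linear, with slope of magnitude
$Wq^2\ell/2$, so $\phi=Wq^2\ell\tau/4$ at the edge. Adding these and using
$q\ell/2=z+q\tau/2$, we find
\begin{equation}\label{closed}
S_*=W\min_{z>0}\,(z+\beta)(\coth z+\beta),\qquad\beta=\frac{\pi f_0\tau}{\sqrt W}.
\end{equation}
For small $\beta$ this is approximately $W[1+(3\beta/2)^{2/3}]$. Since $V\ge V_0$,
(\ref{closed}) is also a lower bound for any squeezing bandwidth.

\subsection{Continuous Phase Modulation}

The floor is not an artefact of discarding data. Let $L=\rme^{\rmi\theta(t)}$, where
$\theta$ is any predetermined waveform with $|\dot\theta|\le\kappa$, and keep the whole
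record. This includes sinusoidal dithers, frequency shifts and phase codes. Let $X$ and
$Y$ be white, with spectra $V_0\le V_+$. Let the technical noise be independent of
$\theta$, with spectrum $V_{\rm e}+(f_0/|f|)^\gamma$ and $0<\gamma\le2$. Define
$W_+=V_++V_{\rm e}$ and
\begin{equation}
\tau_\kappa=\frac{\pi}{\kappa}\,\frac{\sqrt{W_+}}{\sqrt W+\sqrt{W_+}},\qquad
A_\gamma=\frac{8}{\pi^2}\sum_{n=1,3,5,\ldots}n^{-2-\gamma}.
\end{equation}
Let $S_\kappa$ be the lower limit, as $T\to\infty$, of $T$ times the least variance over
all such waveforms and all unbiased estimators.

\begin{result}\label{R4}
As $f_0/\kappa\to0$ with $W$, $W_+$ and $\gamma$ fixed,
\begin{equation}\label{law}
S_\kappa-W=(1+\gamma)\,A_\gamma^{1/(1+\gamma)}
\Big(\frac{2Wf_0\tau_\kappa}{\gamma}\Big)^{\gamma/(1+\gamma)}\,[1+o(1)],
\end{equation}
and periodic switching between $\theta=0$ and $\theta=\pi$ achieves this.
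\end{result}

The leading term of (\ref{law}) is the minimum over $\ell$ of
\begin{equation}\label{E}
E(\ell)=W\tau_\kappa/\ell+A_\gamma(2f_0\ell)^\gamma .
\end{equation}
The white noise at phase $\theta$ is $W_\theta=W\cos^2\theta+W_+\sin^2\theta$. The
fraction of the information lost at that phase is $P(\theta)=1-W\cos^2\theta/W_\theta$.
It rises monotonically from 0 to 1 on $[0,\pi/2]$, and
$\int_0^\pi P\,\rmd\theta=\kappa\tau_\kappa$.

{\it Lower bound.} Extend the waveform by at most $\pi/(2\kappa)$ at each end, so that it
starts and finishes with $\cos\theta=0$. This cannot reduce the Fisher information,
\begin{equation}
J=\sup_w\Big[2\int w\cos\theta\,\rmd t-{\rm Var}\int wi\,\rmd t\Big].
\end{equation}
Take as cells the maximal intervals on which $\cos\theta\ne0$. The lower bound in
(\ref{bracket}) holds for any finite set of these, and hence for all of them together.
Times at which $\cos\theta=0$ add only noise. In each cell put $m=|\cos\theta|$ and
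$v=Ww\,{\rm sgn}(\cos\theta)$. Then $WJ\le\sum_j\ell_j(1-\Delta_j)$, where for a cell of
length $\ell$
\begin{equation}
\fl\Delta=\inf_v\Big[\langle\Pi\rangle+\sum_{n\ge1}s_n^2K_n\Big],\qquad
\Pi=1-2mv+\frac{W_\theta}{W}v^2,\qquad K_n=\frac{(2f_0\ell/n)^\gamma}{W},
\end{equation}
and the $s_n$ are the sine coefficients of $v$.

We bound $\Pi$ in two ways. First, minimising over $v$ gives $\Pi\ge P(\theta)$. The
phase starts and ends at a zero of $\cos\theta$ and moves no faster than $\kappa$. Thus
$\langle P\rangle\ge\tau_\kappa/\ell$ if $\ell\ge\pi/\kappa$, and
$\langle P\rangle\ge\kappa\tau_\kappa/\pi\ge1/2$ otherwise. Second, $\Pi\ge(1-v)^2/2$,
because $\Pi\ge(1-v)^2$ for $v\ge0$ and $\Pi\ge1+v^2$ for $v<0$.

Give these two bounds the weights $1-\lambda$ and $\lambda$, with $0<\lambda<1$, and
minimise over each $s_n$. The constant function has squared sine coefficients
$8/(\pi n)^2$ for odd $n$, so
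\begin{equation}\label{Delta}
\Delta\ge(1-\lambda)\min\Big(\frac{\tau_\kappa}{\ell},\frac12\Big)
+\sum_{n\ {\rm odd}}\frac{8}{\pi^2n^2}\,\frac{\lambda K_n}{\lambda+2K_n}.
\end{equation}
Let $\Delta_*$ be the infimum of the right side over $\ell$. It tends to zero with
$f_0\tau_\kappa$. Lengths that nearly attain it must therefore have
$\tau_\kappa/\ell\to0$ and $K_1\to0$, and then $\lambda/(\lambda+2K_n)\to1$ uniformly in
$n$. Hence $W\Delta_*\ge(1-\lambda)[1-o(1)]\min E$. We also have
$WJ\le(T+\pi/\kappa)(1-\Delta_*)$, so $S_\kappa\ge W(1+\Delta_*)$. Since $\lambda$ is
arbitrary, the lower bound follows.

{\it Upper bound.} Let $\theta$ rest alternately at $0$ and $\pi$, moving between them at
speed $\kappa$ once per time $\ell$. Demodulate with $w=W\cos\theta/W_\theta$. The gain
is $\langle1-P\rangle=1-\tau_\kappa/\ell$, and the white noise referred to the input is
$W/(1-\tau_\kappa/\ell)$. Choose $\ell$ to minimise (\ref{E}). Then
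$\kappa\ell\to\infty$, and since $|w|\le1$ the waveform $w$ tends to a square wave in
mean square. The coloured noise is therefore $A_\gamma(2f_0\ell)^\gamma[1+o(1)]$, which
establishes (\ref{law}).

\section{Measuring Squeezing}

We take $V_0=0.0646$ and $V_{\rm e}=0.0046$. These reproduce the 11.6\,dB observed in
\cite{Stefszky} and the 11.9\,dB inferred there without dark noise. The other parameters
are our own assumptions. They are a squeezing bandwidth $f_s=20$\,MHz, a dead time
$\tau=0.5\,\mu$s, and technical noise $(f_0/f)^2$ with $f_0=1$\,kHz. This technical noise
is deliberately severe. Without modulation it would hide all squeezing below 1\,kHz, and
would lie 40\,dB above shot noise at 10\,Hz.

Reversal at $f_c=40$\,kHz has $\epsilon=0.04$. For $|f|\le10$\,kHz the technical noise is
sampled only at 30\,kHz and above. With flat weighting, (\ref{gate}) and (\ref{S}) give
\begin{equation}
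S(f)\le0.0721+0.0014+0.0012=0.0747,\qquad|f|\le10\,{\rm kHz}.
\end{equation}
The three terms come from the white noise, the finite squeezing bandwidth and the drift.
The noise is thus more than 11.2\,dB below the shot noise of an ideal detector at every
frequency from zero to 10\,kHz. For comparison, (\ref{closed}) has $\beta=0.00597$ and a
minimum of $1.045\,W=0.0723$ near $z=0.21$. No switching program at this LO power can
therefore do better than about 11.4\,dB at zero frequency.

Now take two modulators with $|\delta_j|\le10^{-3}$. By (\ref{leak}), the optical
disturbances in the band are reduced in amplitude by a factor of at least
$2.5\times10^5$, about 108\,dB. The phase errors couple in the 17.5\,dB of anti-squeezing
reported in \cite{Stefszky}, which adds about $10^{-4}$, and the other new terms are
smaller still. Altogether
\begin{equation}
S(f)\le0.075+(4\,{\rm mHz}/f)^2,\qquad|f|\le10\,{\rm kHz},
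\end{equation}
so that more than 10\,dB of squeezing remains down to 26\,mHz.

These predictions have limits. Carrier light that bypasses the modulators and enters the
signal port cannot be told from signal. The laser must therefore be screened from the
detector, and the pump must be free of fundamental light. For the same reason, in a
gravitational wave interferometer a reversed LO rejects its own scatter but not that of
the main carrier. Optical loss and drifts of the squeezing angle are unaffected. A
coherent control field should be offset by an odd multiple of $f_c$, so that the
harmonics in (\ref{Sq}) do not bring it into the band. Finally, Result~\ref{R1} does not
require the noise model of section~\ref{Floor}, but the optimality statements do. They
need not hold for noise with narrow resonances.

\section{Conclusion}

Flicker noise, dust, beam pointing and parasitic interference all enter a balanced
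homodyne detector through terms that are even in the laser field, while the quantum
signal is odd. Periodic phase reversal separates the two without adding optical loss to
the squeezed beam, and cascading makes it tolerant of modulator errors. The unavoidable
cost is set by the switching time. For technical noise made of Lorentzians we have
determined this cost exactly, and have shown that no switching program or estimator can
lower it. Within this model an accurate reversal replaces the low frequency roll-up by a
finite floor, which in our example lies a few tenths of a decibel from the high frequency
squeezing level. An experimental test remains to be made.

\section*{References}
\begin{thebibliography}{99}
\bibitem{Caves} Caves C M 1981 {\it Phys. Rev.} D {\bf 23} 1693
\bibitem{McKenzie} McKenzie K {\it et al.} 2004 {\it Phys. Rev. Lett.} {\bf 93} 161105
\bibitem{Vahlbruch} Vahlbruch H, Chelkowski S, Danzmann K and Schnabel R 2007
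{\it New J. Phys.} {\bf 9} 371
\bibitem{Stefszky} Stefszky M S {\it et al.} 2012 {\it Class. Quantum Grav.} {\bf 29}
145015 (arXiv:1205.3229)
\bibitem{Meylahn} Meylahn F, Willke B and Vahlbruch H 2022 {\it Phys. Rev. Lett.}
{\bf 129} 121103
\bibitem{Gao} Gao L, Zheng L, Lu B, Shi S, Tian L and Zheng Y 2024 Generation of squeezed
vacuum state in the millihertz frequency band, arXiv:2408.10607
\bibitem{Luck} L\"uck H {\it et al.} 2008 {\it J. Opt. A: Pure Appl. Opt.} {\bf 10} 085004
\bibitem{Voigt} Voigt D, Eggers L, Isleif K-S, Koehlenbeck S M, Ast M and Gerberding O
2025 Tunable coherence laser interferometry, arXiv:2501.11528
\bibitem{Li} Li W, Yu X and Zhang J 2015 Measurement of the squeezed vacuum state by a
bichromatic local oscillator, arXiv:1510.09062
\bibitem{Zhang} Zhang T {\it et al.} 2021 {\it Phys. Rev. Lett.} {\bf 126} 221301
(arXiv:2008.04360)
\bibitem{Ryle} Ryle M 1952 {\it Proc. R. Soc.} A {\bf 211} 351
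\bibitem{Enz} Enz C C and Temes G C 1996 {\it Proc. IEEE} {\bf 84} 1584
\bibitem{Niebauer} Niebauer T M, Schilling R, Danzmann K, R\"udiger A and Winkler W 1991
{\it Phys. Rev.} A {\bf 43} 5022
\bibitem{Meers} Meers B J and Strain K A 1991 {\it Phys. Rev.} A {\bf 44} 4693
\bibitem{Buonanno} Buonanno A, Chen Y and Mavalvala N 2003 {\it Phys. Rev.} D {\bf 67}
122005
\bibitem{Schieder} Schieder R and Kramer C 2001 {\it Astron. Astrophys.} {\bf 373} 746
\bibitem{Ossenkopf} Ossenkopf V 2008 {\it Astron. Astrophys.} {\bf 479} 915
\bibitem{Swanson} Swanson H E and Schlamminger S 2010 Removal of zero-point drift from AB
data and the statistical cost, arXiv:1009.1894
\bibitem{Sinclair} Sinclair J, Hallaji M, Steinberg A M, Tollaksen J and Jordan A N 2017
Weak-value amplification and optimal parameter estimation in the presence of correlated
noise, arXiv:1703.01496
\bibitem{Bakker} Bakker A, Thiele K and Huijsing J H 2000 {\it IEEE J. Solid-State
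Circuits} {\bf 35} 1877
\bibitem{Reed} Reed M and Simon B 1978 {\it Methods of Modern Mathematical Physics} vol 4
(New York: Academic) section XIII.15
\bibitem{Muller} M\"uller S 1993 {\it Calc. Var. Partial Differential Equations} {\bf 1}
169
\bibitem{Giuliani} Giuliani A, Lebowitz J L and Lieb E H 2009 {\it Commun. Math. Phys.}
{\bf 286} 163
\end{thebibliography}

\end{document}
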